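\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newcommand{\real}{\mathop{\mathrm{Re}}}
\newcommand{\imag}{\mathop{\mathrm{Im}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{A short proof of increasing stability\\ for the acoustic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimate of Nagayasu, Uhlmann
and Wang for recovering a refractive index from the Dirichlet-to-Neumann
map. The complex geometrical optics solutions are built from one bounded
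Fourier multiplier, so that all their remainders share a single Fourier
majorant. The argument also lowers the required Sobolev index from
$s>n/2+1$ to $s>n/2$ and raises the exponent of the logarithmic term from
$2s-n$ to $2s$.
\end{abstract}

\section{Introduction}

This note concerns the way in which frequency affects the stable recovery
of a refractive index from boundary data. At a fixed frequency, uniqueness
is due to Sylvester and Uhlmann \cite{SU} and logarithmic stability to
Alessandrini \cite{A88}. The logarithm cannot be avoided \cite{Ma}, although
its exponent improves with the smoothness of the coefficient \cite{No}. For
the Schr\"odinger equation, Isakov \cite{I11} proved that stability
improves as the frequency grows. His estimates were refined by Isaev and
Novikov \cite{IN12,IN14}, and his proof was simplified by Isakov, Nagayasu,
Uhlmann and Wang \cite{INUW}. The acoustic equation, in which the frequency
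multiplies the unknown, was treated by Nagayasu, Uhlmann and Wang
\cite{NUW}. Our aim is to prove their theorem by a simpler argument.

Fix a smoothly bounded domain $\Omega\Subset\R^n$, $n\ge3$, and a frequency
$k>0$. For two refractive indices $q_1,q_2$, consider
\begin{equation}\label{eq:eq}
\bigl(\Delta+k^2q_l(x)\bigr)u=0\quad\text{in }\Omega\qquad(l=1,2).
\end{equation}
As in \cite{NUW}, we suppose that neither equation has a nonzero solution
in $H^1_0(\Omega)$. The Dirichlet-to-Neumann maps
$\Lambda_l:u|_{\partial\Omega}\mapsto\partial_\nu u|_{\partial\Omega}$,
with $\nu$ the outward normal, are then well defined, and we put
\[
\delta=\norm{\Lambda_1-\Lambda_2}_{H^{1/2}(\partial\Omega)\to
H^{-1/2}(\partial\Omega)} .
\]
We prove the following.

\begin{theorem}\label{thm}
Let $s>n/2$, $M>0$ and $k_0>0$ be real numbers. Assume that
$\norm{q_l}_{H^s(\Omega)}\le M$ for $l=1,2$ and that $q_1-q_2$ has compact
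support in $\Omega$, and write $\qt$ for its extension by zero. If
$k\ge k_0$ and $\delta\le1/e$, then
\begin{equation}\label{eq:main}
\norm{\qt}_{H^{-s}(\R^n)}\le\frac{C}{k^2}\exp(Ck^2)\,\delta
+C\Bigl(k^2+\log\frac1\delta\Bigr)^{-2s},
\end{equation}
where the last term is read as $0$ if $\delta=0$. The constant $C$ is
determined by $n,s,\Omega,M,k_0$ and $\supp(q_1-q_2)$.
\end{theorem}

\begin{remark}

\smallskip\noindent{\rm 1.} Theorem~{\rm 1.1} of {\rm\cite{NUW}} is the
same statement with $s>n/2+1$, with $k_0^2=1/(C_1M)$ for some
$C_1=C_1(n,s,\Omega)$, and with $-(2s-n)$ in place of $-2s$. Since
$k^2+\log(1/\delta)\ge1$, it follows from Theorem~{\rm\ref{thm}}, and one
may take $C_1=1$.

\medskip\noindent{\rm 2.} The proofs in {\rm\cite{NUW}} and
{\rm\cite{INUW}} quote an $H^s$ estimate for complex geometrical optics
{\rm(}CGO\/{\rm)} solutions, divide Fourier space into three regions, use
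an interpolation inequality, and then adjust several parameters. Here the
solutions are constructed from scratch, Fourier space is cut once, and only
one parameter has to be optimized. We use nothing beyond elementary Fourier
analysis, Green's formula, and the Sobolev extension and trace theorems.

\medskip\noindent{\rm 3.} In the arXiv versions of
{\rm\cite[Lemma~3.2]{NUW}} and {\rm\cite[Lemma~3.1]{INUW}}, a remainder
$\int\qt\,e^{-ix\cdot\xi}\rho\,dx$ is bounded by
$\norm{\qt}_{H^{-s}}\norm{\rho}_{H^s}$, uniformly in $\xi$. Duality alone
gives the factor $\norm{e^{-ix\cdot\xi}\rho}_{H^s}$ instead, and this can
be larger by a factor of order $|\xi|^s$. Our proof does not use that step.
\end{remark}

We follow Alessandrini's scheme \cite{A88}, with CGO solutions given by a
Neumann series as in \cite{SU}, and we absorb the remainder into the
left-hand side as in \cite{NUW,IN14}. The simplification has two sources.
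The first is Lemma~\ref{lem:G}, which inverts the conjugated Laplacian by
subtracting a translate of the source term. It is a whole-space variant of
an idea of H\"ahner \cite{Ha}, who extends the source antiperiodically and
uses the same lower bound for the symbol on a shifted lattice. The second
is to apply the classical method of majorants to the Fourier transform of
the Neumann series. This bounds the remainder by one convolution that does
not depend on the complex phase. Convolution estimates for the remainder
are also used by Liimatainen, Salo and Trad \cite{LST}, who apply the
Cauchy--Schwarz inequality to each Fourier coefficient separately.

\section{Complex geometrical optics solutions}

We write $\widehat f(\xi)=\F f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
$\norm{f}_t=(2\pi)^{-n/2}\norm{\langle\xi\rangle^t\widehat f}_{L^2}$ for
the norm of $H^t=H^t(\R^n)$. The letter $C$ denotes constants with the
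dependence allowed in Theorem~\ref{thm}. For $f,g\in L^2(\R^n)$,
Plancherel's theorem gives
\begin{equation}\label{eq:conv}
\F(fg)(\xi)=(2\pi)^{-n}\int\widehat f(\xi-\eta)\,\widehat g(\eta)\,d\eta
\quad\text{for every }\xi\in\R^n .
\end{equation}
Since $s>n/2$, there is a constant $A=A(n,s)$ such that
\begin{equation}\label{eq:alg}
\norm{fg}_{\pm s}\le A\norm{f}_s\norm{g}_{\pm s}\qquad(f,g\in H^s).
\end{equation}
Indeed, the plus sign follows from \eqref{eq:conv} by Young's inequality,
because
$\langle\xi\rangle^s\le2^s(\langle\xi-\eta\rangle^s+\langle\eta\rangle^s)$
and $\norm{\widehat f}_{L^1}\le C\norm{f}_s$. The minus sign follows by
duality.

For $f,F\in H^s$ we write
\[
f\prec F\quad\text{if}\quad|\widehat f|\le\widehat F\ \text{ almost
everywhere.}
\]
This implies $\norm{f}_s\le\norm{F}_s$. Such relations can be added, passed
to limits in $H^s$, and, by \eqref{eq:conv}, multiplied.

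Fix a ball $B=\{|x|<R\}$ containing $\overline\Omega$. We first solve the
constant coefficient equation in $B$.

\begin{lemma}\label{lem:G}
Let $\zeta\in\mathbb{C}^n$ and $\tau=|\real\zeta|>0$. There is a Fourier
multiplier $G$, with symbol bounded by $R/\tau$, such that
\[
(\Delta+2\zeta\cdot\nabla)Gf=f\quad\text{in }B
\]
for every $f\in L^2(\R^n)$ that vanishes outside $B$.
\end{lemma}

\begin{proof}
The symbol of $\Delta+2\zeta\cdot\nabla$ is
$p(\eta)=-|\eta|^2+2i\zeta\cdot\eta$. Put $y=(2R/\tau)\real\zeta$ and
define, for $y\cdot\eta\ne0$,
\[
\widehat{Gf}(\eta)=\frac{1-e^{iy\cdot\eta}}{p(\eta)}\,\widehat f(\eta).
\]
The bound on the symbol holds because
\[
|1-e^{iy\cdot\eta}|\le|y\cdot\eta|=\frac R\tau\,|\imag p(\eta)| .
\]
Moreover, $(\Delta+2\zeta\cdot\nabla)Gf=f-f(\cdot+y)$, and the translate
vanishes in $B$ because $|y|=2R$.
\end{proof}

Extend $q_l$ to a function $Q_l\in H^s$ supported in $B$, with
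$\norm{Q_l}_s\le C_0M$ and $C_0=C_0(n,s,\Omega)$. Set $a=10AC_0MR$ and
define $P$ and $\Phi$ by
\[
\widehat P=\frac Ra\bigl(|\widehat Q_1|+|\widehat Q_2|\bigr),\qquad
\Phi=P+P^2+P^3+\cdots .
\]
Then $\norm{P}_s\le1/(5A)$, so \eqref{eq:alg} gives
$\norm{P^j}_s\le5^{-j}/A$. Hence the series converges in $H^s$, and
\begin{equation}\label{eq:Phi}
\norm{\Phi}_s\le\frac1{4A}.
\end{equation}
This one function majorizes the remainders of all our CGO solutions.

\begin{proposition}\label{prop:CGO}
Let $l\in\{1,2\}$, and let $\zeta\in\mathbb{C}^n$ satisfy
$\zeta\cdot\zeta=0$ and $\tau=|\real\zeta|\ge ak^2$. Then \eqref{eq:eq} has
a solution
\[
u(x)=e^{\zeta\cdot x}\bigl(1+\psi(x)\bigr)\quad\text{with }\psi\in H^s
\text{ and }\psi\prec\Phi .
\]
\end{proposition}

\begin{proof}
Let $w_0=1$ and $w_j=-k^2G(Q_lw_{j-1})$ for $j\ge1$. The symbol of $k^2G$
is bounded by $R/a$, and $(R/a)Q_l\prec P$. By induction, $w_j\prec P^j$
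for $j\ge1$. Thus $\psi=\sum_{j\ge1}w_j$ converges in $H^s$, and it
satisfies $\psi\prec\Phi$ and $\psi=-k^2G\bigl(Q_l(1+\psi)\bigr)$. As $Q_l$
vanishes outside $B$, Lemma~\ref{lem:G} shows that in $\Omega$
\[
\Delta u=e^{\zeta\cdot x}(\Delta+2\zeta\cdot\nabla)\psi=-k^2q_lu .
\qedhere
\]
\end{proof}

\section{Proof of stability estimate}

The boundary data enter through the following identity from \cite{A88}, in
which $\langle\cdot,\cdot\rangle$ is the bilinear pairing on
$\partial\Omega$.

\begin{proposition}\label{prop:identity}
If $u_l\in H^1(\Omega)$ solves \eqref{eq:eq} for $l=1,2$, then
\[
k^2\int_\Omega\qt\,u_1u_2\,dx
=\bigl\langle(\Lambda_2-\Lambda_1)u_1,u_2\bigr\rangle .
\]
\end{proposition}

\begin{proof}
If $u$ solves the $l$th equation and $v\in H^1(\Omega)$, Green's formula
reads
$\langle\Lambda_lu,v\rangle=\int_\Omega(\nabla u\cdot\nabla v-k^2q_luv)\,dx$.
In particular $\Lambda_2$ is symmetric. Now subtract the formula for
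$\langle\Lambda_1u_1,u_2\rangle$ from the one for
$\langle\Lambda_2u_2,u_1\rangle$.
\end{proof}

Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\supp(q_1-q_2)$. Then
$\qt=\chi(Q_1-Q_2)$, so $\norm{\qt}_s\le C$. Define
\[
q^\sharp=\F^{-1}|\F\qt|,\qquad g=(2\Phi+\Phi^2)\,q^\sharp .
\]
The functions $q^\sharp$ and $\qt$ have the same Sobolev norms. Therefore
\eqref{eq:alg} and \eqref{eq:Phi} give
\begin{equation}\label{eq:g}
\norm{g}_{-s}\le\Bigl(\frac24+\frac1{16}\Bigr)\norm{\qt}_{-s}
=\frac9{16}\norm{\qt}_{-s}.
\end{equation}
The next lemma controls the low frequencies of $\qt$ by the data and by
$g$.

\begin{lemma}\label{lem:Fourier}
Let $b=2R+2$. If $\tau\ge ak^2$ and $|\xi|\le\tau$, then
\[
|\F\qt(\xi)|\le\frac{C}{k^2}\,e^{b\tau}\delta+\widehat g(\xi).
\]
\end{lemma}

\begin{proof}
As $n\ge3$, there are orthonormal vectors $\omega,\omega'\in\R^n$
perpendicular to $\xi$. The vectors
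\[
\zeta_{1,2}=-\frac i2\,\xi\pm
\Bigl(\tau\omega+i\sqrt{\tau^2-|\xi|^2/4}\;\omega'\Bigr)
\]
satisfy $\zeta_l\cdot\zeta_l=0$, $|\real\zeta_l|=\tau$ and
$|\zeta_l|=\sqrt2\,\tau$. Let $u_l=e^{\zeta_l\cdot x}(1+\psi_l)$ be the
solutions from Proposition~\ref{prop:CGO}. Then
\[
u_1u_2=e^{-ix\cdot\xi}(1+\rho),\qquad
\rho=\psi_1+\psi_2+\psi_1\psi_2\prec2\Phi+\Phi^2,
\]
and so
\[
\F\qt(\xi)=\int_\Omega\qt\,u_1u_2\,dx-\F(\rho\qt)(\xi).
\]
Since \eqref{eq:conv} holds at every point, the last term has modulus at
most $\widehat g(\xi)$. Since $s>1$ and $\norm{\psi_l}_s\le C$, we have
$\norm{u_l}_{H^1(\Omega)}\le C(1+\tau)e^{R\tau}\le Ce^{b\tau/2}$. By
Proposition~\ref{prop:identity} and the trace theorem, the integral
therefore has modulus at most $Ck^{-2}e^{b\tau}\delta$.
\end{proof}

It remains to integrate in $\xi$ and choose $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\tau\ge ak^2$. We apply Lemma~\ref{lem:Fourier} where $|\xi|\le\tau$,
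and the inequality
$\langle\xi\rangle^{-s}\le\tau^{-2s}\langle\xi\rangle^{s}$ where
$|\xi|>\tau$. Because $\langle\xi\rangle^{-s}\in L^2(\R^n)$, this gives
\[
\norm{\qt}_{-s}\le\frac{C}{k^2}\,e^{b\tau}\delta+\norm{g}_{-s}
+\tau^{-2s}\norm{\qt}_s .
\]
By \eqref{eq:g} the middle term can be absorbed on the left, and we obtain
\begin{equation}\label{eq:tau}
\norm{\qt}_{-s}\le\frac{C}{k^2}\,e^{b\tau}\delta+C\tau^{-2s}
\qquad\text{for all }\tau\ge ak^2 .
\end{equation}
If $\delta=0$, let $\tau\to\infty$. Otherwise take
\[
\tau=\max\Bigl\{ak^2,\ \frac1{b+1}\log\frac1\delta\Bigr\}.
\]
Then $e^{b\tau}\delta$ equals either $e^{abk^2}\delta$ or $e^{-\tau}$. Since
$k^{-2}e^{-\tau}\le k_0^{-2}e^{-\tau}\le C\tau^{-2s}$, estimate
\eqref{eq:tau} yields
\[
\norm{\qt}_{-s}\le\frac{C}{k^2}\,e^{abk^2}\delta+C\tau^{-2s}.
\]
Finally, $k^2+\log(1/\delta)\le(a^{-1}+b+1)\tau$, and \eqref{eq:main}
follows.
\end{proof}

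\end{document}
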